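# Exact low-frequency Liapunov exponent of the strongly disordered harmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency asymptotics of the Liapunov exponent and of the integrated density of states for a harmonic chain with independent random masses and coupling strengths. The disorder may have any strength, and the mass and the inverse coupling strength may both have infinite mean. In that case we obtain the exact amplitude as a ratio of Barnes double gamma functions. When both means are finite we show, without any condition on higher moments, that the Liapunov exponent is given by a single-scatterer formula. Together the two results yield exponents, logarithmic corrections and amplitudes for all power law distributions. Complete proofs are included.

## I. Introduction

The random harmonic chain, introduced by Dyson [1], is the simplest model in which disorder localises vibrations. Its transport properties are dominated by the low-frequency modes [2,3]. Which of these modes cross a given sample is decided by the Liapunov exponent $\gamma(\omega)$, the inverse localisation length at frequency $\omega$.

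For mass disorder Matsuda and Ishii [4] found $\gamma\propto\omega^2$, see also [5]. Fogedby [6] added weak disorder in the coupling strengths $\kappa_n$ and derived, in a continuum approximation,

$$
\gamma(\omega)\simeq\frac{\omega^2}{8\langle\kappa\rangle\langle m\rangle}\left[\langle\delta m^2\rangle+\frac{\langle m\rangle^2}{\langle\kappa\rangle^2}\langle\delta\kappa^2\rangle\right].\tag{1.1}
$$

Correlated weak disorder is treated perturbatively in [7]. For equal masses and coupling strengths bounded away from zero and infinity, the $\omega^2$ law is a theorem of Pastur and Figotin [8], see also [9].

The $\omega^2$ law fails when very heavy masses or very soft springs are frequent. Chains with one broadly distributed parameter have been studied for a long time [10–12], and their low-frequency spectral amplitude is known [10]. The most complete treatment of chains in which both parameters are broad is, to our knowledge, that of Bernard and Texier [13]. They obtain a phase diagram of exponents and logarithmic corrections. Their method rests on a symmetrisation of the spectral determinant which, as they point out, is not exact.

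In the present paper we solve the low-frequency problem exactly. There are two main results.

1. Equations (4.4) and (4.5) give the exact amplitude when masses and inverse coupling strengths have arbitrary regularly varying tails. For two infinite means this amplitude appears to be new, and it differs from the one implied by [13].
2. Equation (5.5) gives $\gamma$ for every disordered chain with finite mean mass and finite mean inverse coupling strength, and also in the marginal cases of infinite mean. It contains (1.1) as a special case.

Several ingredients have earlier origins. Averaging over a limiting law of the Riccati variable is the method of Dyson, Schmidt and Furstenberg [1,14], and logarithmic transforms of this law were used by Nieuwenhuizen [15]. Mellin equations solved by double gamma functions occur in the theory of Lévy processes [16]. A single-scatterer formula of the form (5.5) was derived for dilute impurities in the Schrödinger equation by a concentration expansion [17]. Here it is proved for a dense chain.

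The paper is organised as follows. Sec. II defines the model and its low-frequency scales. In Sec. III we derive an exact representation of the Liapunov exponent and pass to the limit $\omega\to0$. Sec. IV contains the exact amplitude and Sec. V the single-scatterer formula. Sec. VI applies both to power law distributions, and Sec. VII concludes. Two calculations are placed in the Appendix.

## II. Model

A vibration of frequency $\omega>0$ satisfies

$$
-m_n\omega^2u_n=\kappa_n(u_{n+1}-u_n)-\kappa_{n-1}(u_n-u_{n-1}).\tag{2.1}
$$

We call $r_n=1/\kappa_n$ the compliance. The sequences $m_n>0$ and $r_n>0$ are independent of each other and each is i.i.d., with $\langle|\log m|\rangle$ and $\langle|\log r|\rangle$ finite. Put

$$
\phi_m(p)=\langle1-e^{-pm}\rangle,\qquad\phi_r(p)=\langle1-e^{-pr}\rangle .
$$

Our only further assumption is that there are $\alpha,\beta\in(0,1]$ such that, for all $q>0$,

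$$
\frac{\phi_m(qp)}{\phi_m(p)}\to q^\alpha,\qquad\frac{\phi_r(qp)}{\phi_r(p)}\to q^\beta\qquad(p\to0).\tag{2.2}
$$

Every distribution with finite mean satisfies (2.2) with index one. If $\mathrm{Prob}(m>t)$ is regularly varying with index $-\nu<0$, then $\alpha=\min(\nu,1)$ [18]. We write

$$
\sigma=\alpha+\beta,\qquad\eta=\alpha\beta/\sigma\le\tfrac12 .
$$

Next we choose positive scales $p,p',h$, tending to zero with $\omega$, such that

$$
pp'=\omega^2,\qquad\phi_m(p)\sim\phi_r(p')\sim h.\tag{2.3}
$$

Here and below $\sim$ means that the ratio tends to one as $\omega\to0$. Such scales exist, even with equalities, because $\phi_m$ and $\phi_r$ increase continuously from 0 to 1. For finite means we may take

$$
h=\omega\sqrt{\langle m\rangle\langle r\rangle},\qquad p=h/\langle m\rangle,\qquad p'=h/\langle r\rangle,\tag{2.4}
$$

so that $h$ is the wave number of sound.

## III. The Liapunov exponent

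### A. Transfer matrices

Set $x_n=pm_n$, $y_n=p'r_n$ and $f_n=\kappa_n(u_{n+1}-u_n)/p'$. By (2.1) the vector $v_n=(u_{n+1},f_n)^T$ obeys $v_n=A_nv_{n-1}$, where

$$
A_n=U(y_n)L(x_n),\qquad U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad L(x)=\begin{pmatrix}1&0\\-x&1\end{pmatrix}.
$$

The Liapunov exponent is $\gamma=\lim N^{-1}\langle\log\|A_N\cdots A_1\|\rangle$. Since $\log r_n=o(n)$ almost surely, this is the same exponent as for the variables $(u_{n+1},u_n)$ used in [6]. Let $\mathcal N(\omega)$ be the limiting mean number per site of eigenfrequencies below $\omega$. We combine the two quantities as

$$
\Omega(\omega)=\gamma(\omega)+i\pi\mathcal N(\omega).
$$

### B. An exact representation

We describe the direction of $(u,f)$ by $z=f/u$, a point of the circle $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$. For $\operatorname{Im}\tau>0$ and real $x$ define

$$
w(\tau,z)=-\frac1{\tau+z},\qquad\ell(x;\tau,z)=\log\bigl(1+x\,w(\tau,z)\bigr)=\int_0^xw(\tau,z-s)\,ds .\tag{3.1}
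$$

Logarithms and powers are principal branches. We have $|w|\le1/\operatorname{Im}\tau$, $|\operatorname{Im}\ell|\le\pi$ and $(1+xw(\tau,z))^{-1}=1-xw(\tau,z-x)$. Together with the integral in (3.1) these give

$$
|\ell|\le c\log(1+|x|),\qquad\ell-xw=-\int_0^x(x-s)\,w(\tau,z-s)^2\,ds.\tag{3.2}
$$

The constant $c$ is uniform in $z$ and locally uniform in $\tau$.

Write $\hat\tau=-1/\tau$ and $\hat z=-1/z$. The matrix $L(x)$ sends $z$ to $z-x$ and multiplies the linear form $\tau u+f$ by $1+xw(\tau,z)$. The matrix $U(y)$ multiplies this form by $1+yw(\hat\tau,\hat z)$. Over $N$ cells the continuous logarithm of $\tau u+f$ therefore increases by

$$
S_N=\sum_{n=1}^N\left[\ell(x_n;\tau,z_{n-1})+\ell\bigl(y_n;\hat\tau,-1/(z_{n-1}-x_n)\bigr)\right].
$$

Take $v_0$ uniform on the unit circle and independent of the chain. Then $\langle S_N\rangle/N\to\Omega$, as we check for the real and imaginary parts in turn.

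* The quantity $|\tau u+f|$ is a norm on $\mathbb R^2$. Any real matrix $P$ satisfies $\|P\||\cos\vartheta|\le|Pv_0|\le\|P\|$, where $\vartheta$ is the angle between $v_0$ and the most expanded direction. Since $\log|\cos\vartheta|$ is integrable, $\langle\operatorname{Re}S_N\rangle/N\to\gamma$.
* The argument of $\tau u+f$ is non-decreasing along each shear, and it is a multiple of $\pi$ exactly when $u=0$. Thus $\operatorname{Im}S_N/\pi$ counts the sign changes of $u_n$, up to a bounded error. By Sturm's oscillation and separation theorems it also counts the eigenfrequencies below $\omega$, up to a bounded error.

Let $\rho$ be a weak limit point, as $N\to\infty$, of the average of the laws of $z_0,\dots,z_{N-1}$. It does not depend on $\tau$. The variable $z_{n-1}$ is independent of $(x_n,y_n)$, and by (3.2) the mean increment is continuous in $z_{n-1}$. Hence, for **every** $\tau$ in the upper half plane,

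$$
\Omega=\int\langle\ell(x;\tau,z)\rangle\,\rho(dz)+\int\langle\ell(y;\hat\tau,\hat z)\rangle\,\rho'(dz).\tag{3.3}
$$

Here $x=pm$, $y=p'r$, and $\rho'$ is the law of $z-x$ when $z$ has law $\rho$ and is independent of $x$.

### C. The limit $\omega\to0$

By compactness of the circle, every sequence $\omega\to0$ has a subsequence along which $\rho$ converges weakly to some $\rho_0$. Since $x\to0$ almost surely, $\rho'$ has the same limit. Appendix A shows that along this subsequence

$$
h^{-1}\int\langle\ell(x;\tau,z)\rangle\,\rho(dz)\to\Gamma(\alpha)\int w(\tau,z)^\alpha\rho_0(dz),\tag{3.4}
$$

and similarly for the compliances. Consequently $\Omega/h$ converges to a number $W$ which satisfies

$$
W=\int\left[\Gamma(\alpha)\,w(\tau,z)^\alpha+\Gamma(\beta)\,w(\hat\tau,\hat z)^\beta\right]\rho_0(dz)\qquad\text{for all }\tau.\tag{3.5}
$$

## IV. Mass and coupling strength disorder of arbitrary strength

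### A. Elimination of the unknown distribution

The measure $\rho_0$ is unknown, but $\tau$ is free. We shall average (3.5) over $\tau$ in such a way that the integrand becomes independent of $z$.

In Appendix B we construct a random variable $T>0$, with $\langle T^q\rangle<\infty$ for $|q|<\sigma$, for which the function

$$
H(\zeta)=\Gamma(\alpha)\langle(T+\zeta)^{-\alpha}\rangle+\Gamma(\beta)\langle(T^{-1}+\zeta^{-1})^{-\beta}\rangle\tag{4.1}
$$

is constant. More precisely, $H(\zeta)=C(\alpha,\beta)$ on $\mathbb C\setminus(-\infty,0]$ and also at $\zeta=0$ and $\zeta=\infty$.

Let $\theta=\pi\alpha/\sigma\in(0,\pi)$, $\tau=te^{i\theta}$ with $t>0$, and $\zeta=ze^{-i\theta}$. For real $z\neq0$ the point $\zeta$ is off the real axis, and

$$
\arg(t+\zeta)\in(-\theta,\pi-\theta),\qquad\arg(t^{-1}+\zeta^{-1})\in(\theta-\pi,\theta).
$$

The principal powers therefore factorise:

$$
w(\tau,z)^\alpha=e^{i\alpha(\pi-\theta)}(t+\zeta)^{-\alpha},\qquad w(\hat\tau,\hat z)^\beta=e^{i\beta\theta}(t^{-1}+\zeta^{-1})^{-\beta}.\tag{4.2}
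$$

These identities also hold at $z=0$ and $z=\infty$. Our choice of $\theta$ makes the two phases equal, since $\alpha(\pi-\theta)=\beta\theta=\pi\eta$.

We now average (3.5) over $t$ with the law of $T$. The integrand is bounded by a constant times $t^{-\alpha}+t^\beta$, so Fubini's theorem applies and gives

$$
W=e^{i\pi\eta}\int H(ze^{-i\theta})\,\rho_0(dz)=e^{i\pi\eta}\,C(\alpha,\beta).\tag{4.3}
$$

This value is the same for all subsequences, so the full limit exists. We have proved the first main result.

**Theorem 1.** *Under the assumptions of Sec. II, as $\omega\to0$,*

$$
\frac{\gamma(\omega)}h\to C(\alpha,\beta)\cos\pi\eta,\qquad\frac{\mathcal N(\omega)}h\to C(\alpha,\beta)\,\frac{\sin\pi\eta}\pi,\tag{4.4}
$$

*where, as computed in Appendix B,*

$$
\log C(\alpha,\beta)=\int_0^\infty\left[1-\frac{2\coth(s/2)}{\coth(\alpha s/2)+\coth(\beta s/2)}-(1-2\eta)e^{-s}\right]\frac{ds}s .\tag{4.5}
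$$

Unless $\alpha=\beta=1$ we have $\cos\pi\eta>0$, and (4.4) is a sharp asymptotic formula for $\gamma$.

### B. Closed form and special cases

Let $\Gamma_2$ be the Barnes double gamma function with periods $1$ and $\sigma$. We normalise it so that $\log\Gamma_2(\xi)$ is the derivative at $q=0$ of the analytic continuation of $\sum_{j,k\ge0}(\xi+j+k\sigma)^{-q}$. Appendix B shows that

$$
C(\alpha,\beta)=\frac{\Gamma_2(\alpha)\,\Gamma_2(\beta)\,\Gamma_2(1+\alpha)\,\Gamma_2(1+\beta)}{\Gamma_2(1)^2\,\Gamma_2(\alpha+\beta)^2}.\tag{4.6}
$$

For $\beta=1$ this reduces to the known amplitude for a single broad parameter [10],

$$
C(\alpha,1)=(1+\alpha)^{\frac{\alpha-1}{\alpha+1}}\;\frac{\Gamma\bigl(\frac\alpha{1+\alpha}\bigr)}{\Gamma\bigl(\frac1{1+\alpha}\bigr)},\qquad C(1,1)=1.\tag{4.7}
$$

A simple case with two infinite means is

$$
C(\tfrac12,\tfrac12)=2^{-1/6}e^{-6\zeta_R'(-1)}\approx2.404,\tag{4.8}
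$$

where $\zeta_R$ is the Riemann zeta function.

It is instructive to compare (4.8) with the approximation of [13]. At $\omega^2=-s<0$ that approximation reads

$$
\Omega\simeq\max_{t_0}\int_0^{t_0}\log\frac{s\,(1+t)}{4(1-t)\varphi_m(t)\varphi_r(t)}\,dt,\qquad\Bigl\langle\frac{\varphi_mm}{1+\varphi_mm}\Bigr\rangle=\Bigl\langle\frac{\varphi_rr}{1+\varphi_rr}\Bigr\rangle=t .
$$

If $\phi_m(p)\sim\phi_r(p)\sim p^{1/2}$, then $\varphi_m\sim\varphi_r\sim4t^2/\pi$, and the maximum is asymptotic to $\sqrt{2\pi}\,s^{1/4}$. The approximation thus has the right exponent, but it replaces (4.8) by $\sqrt{2\pi}\approx2.507$.

## V. The case $\alpha=\beta=1$

Here Theorem 1 gives $\mathcal N\sim h/\pi$ but only $\gamma=o(h)$. We now determine $\gamma$ itself.

### A. The limiting distribution

We have $W=i$ and $w(\tau,z)+w(\hat\tau,\hat z)=\tau+(1+\tau^2)w(\tau,z)$. Equation (3.5) therefore becomes

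$$
\int w(\tau,z)\,\rho_0(dz)=-\frac1{\tau+i}.
$$

By Stieltjes inversion $\rho_0$ is the Cauchy law $dz/[\pi(1+z^2)]$. Since this holds for every limit point, $\rho$ converges to the Cauchy law as $\omega\to0$.

### B. Removal of the mean rotation

For small $\omega$ we can choose $a,b\in(0,1)$ such that

$$
\langle\min(x-a,1)\rangle=0,\qquad\langle\min(y-b,1)\rangle=0.\tag{5.1}
$$

Indeed, the first average is continuous in $a$, positive at $a=0$ and negative at $a=1$. Moreover $\langle\min(x,1)\rangle\le a\le\langle\min(x,2)\rangle$, and both bounds are asymptotic to $h$ by Appendix A. Hence $a\sim h$, and likewise $b\sim h$.

We factorise the transfer matrix as

$$
A=U(y-b)\,R\,L(x-a),\qquad R=U(b)L(a).
$$

Direct substitution shows that $R$ preserves the quadratic form $(a/b)u^2-auf+f^2$. This form equals $|\tau u+f|^2$ for

$$
\tau=-\frac a2+i\sqrt{\frac ab-\frac{a^2}4},
$$

and this $\tau$ tends to $i$. The real part of (3.3) is the mean change of $\log|\tau u+f|$ under $A$, to which $R$ now contributes nothing. Therefore

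$$
\gamma=\int\langle\operatorname{Re}\ell(x-a;\tau,z)\rangle\,\rho(dz)+\int\langle\operatorname{Re}\ell(y-b;\hat\tau,\hat z)\rangle\,\rho''(dz).\tag{5.2}
$$

Here $\rho''$ is the law of the direction after the action of $RL(x-a)$. This matrix tends to the identity almost surely, so $\rho''$ also tends to the Cauchy law.

### C. Averaging over the direction

Define, for $\xi\ge-1$,

$$
g(\xi)=\frac12\log\Bigl(1+\frac{\xi^2}4\Bigr),\qquad K(\xi,\tau,z)=\frac{\operatorname{Re}\bigl[\ell(\xi;\tau,z)-\min(\xi,1)\,w(\tau,z)\bigr]}{g(\xi)} .
$$

By (3.2), $K$ is bounded for $\tau$ near $i$, and it extends continuously to $\xi=0$. With the value $K=1$ at $\xi=+\infty$, it is also continuous there, except at $z=\infty$.

The functions $\ell(\xi;i,z)$ and $w(i,z)$ are bounded and analytic for $\operatorname{Im}z>0$. Their Cauchy averages are thus their values at $z=i$, namely $\log(1+i\xi/2)$ and $i/2$. It follows that

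$$
\int K(\xi,i,z)\,\rho_0(dz)=1\qquad\text{for all }\xi\in[-1,\infty].
$$

We claim that

$$
\sup_{\xi\ge-1}\left|\int K(\xi,\tau,z)\,\rho(dz)-1\right|\to0 .\tag{5.3}
$$

If not, there is a sequence $\omega\to0$ with points $\xi_\omega\to\xi\in[-1,\infty]$ along which the deviation stays above a positive constant. The measures $\delta_{\xi_\omega}\otimes\delta_\tau\otimes\rho$ converge weakly to $\delta_\xi\otimes\delta_i\otimes\rho_0$. The limit gives no weight to the discontinuities of the bounded function $K$, because $\rho_0$ has no atom at $\infty$. The integrals then converge to one, a contradiction.

By (5.1) the first term of (5.2) equals $\langle g(x-a)\int K(x-a,\tau,z)\rho(dz)\rangle$. By (5.3) this is $(1+o(1))\langle g(x-a)\rangle$. The second term is treated in the same way, since $\hat\tau\to i$ and the Cauchy law is invariant under $z\to\hat z$. We obtain

$$
\gamma=(1+o(1))\,G(a,b),\qquad G(a,b)=\langle g(x-a)\rangle+\langle g(y-b)\rangle.\tag{5.4}
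$$

It remains to replace $a$ and $b$ by $h$. The function $\sqrt g$ is Lipschitz, so Minkowski's inequality gives

$$
\bigl|\sqrt{G(a,b)}-\sqrt{G(h,h)}\bigr|\le c\,(|a-h|+|b-h|)=o(h).
$$

On the other hand $p/h\to1/\langle m\rangle$ and $p'/h\to1/\langle r\rangle$, with the convention $1/\infty=0$. Fatou's lemma yields

$$
\liminf\frac{G(h,h)}{h^2}\ge\frac18\Bigl\langle\Bigl(\frac m{\langle m\rangle}-1\Bigr)^2\Bigr\rangle+\frac18\Bigl\langle\Bigl(\frac r{\langle r\rangle}-1\Bigr)^2\Bigr\rangle .
$$

The right-hand side is positive unless the chain is ordered. Hence $G(a,b)\sim G(h,h)$, which proves the second main result.

**Theorem 2.** *Suppose that $\alpha=\beta=1$ and that $m$ and $r$ are not both constant. Then*

$$
\gamma(\omega)\sim\frac12\Bigl\langle\log\Bigl[1+\frac{(pm-h)^2}4\Bigr]\Bigr\rangle+\frac12\Bigl\langle\log\Bigl[1+\frac{(p'r-h)^2}4\Bigr]\Bigr\rangle .\tag{5.5}
$$

*In particular, (5.5) holds with the scales (2.4) whenever $\langle m\rangle$ and $\langle1/\kappa\rangle$ are finite.*

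### D. Finite variances

If both variances are finite, then $g(\xi)\le\xi^2/8$ and dominated convergence give

$$
\gamma(\omega)\sim\frac{\omega^2\langle r\rangle}{8\langle m\rangle}\left[\langle\delta m^2\rangle+\frac{\langle m\rangle^2}{\langle r\rangle^2}\langle\delta r^2\rangle\right].\tag{5.6}
$$

This is the form expected from perturbation theory, now established under second moments alone. For coupling strengths confined to a narrow interval around $\langle\kappa\rangle$ it reduces to (1.1). The renormalised mass disorder of [6] thus persists at any disorder strength, provided it is expressed through $1/\kappa$.

Conversely, suppose the means are finite and one variance is infinite. The Fatou bound above then shows that $\gamma/\omega^2\to\infty$.

## VI. Power law distributions

Assume that, as $t\to\infty$,

$$
\mathrm{Prob}(m>t)\sim(m_0/t)^\nu,\qquad\mathrm{Prob}(r>t)\sim(r_0/t)^\mu .
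$$

Then $\alpha=\min(\nu,1)$ and $\beta=\min(\mu,1)$. For $\nu<1$, $\nu=1$ and $\nu>1$ respectively, $\phi_m(p)$ is asymptotic to $\Gamma(1-\nu)(m_0p)^\nu$, $m_0p\log(1/p)$ and $\langle m\rangle p$. We therefore define

$$
m_*=\begin{cases}m_0\,\Gamma(1-\nu)^{1/\nu},&\nu<1,\\ 2\eta\,m_0\log(1/\omega),&\nu=1,\\ \langle m\rangle,&\nu>1,\end{cases}
$$

and define $r_*$ in the same way from $\mu$ and $r$. Conditions (2.3) are then met by

$$
h=(m_*r_*\omega^2)^\eta,\qquad p=h^{1/\alpha}/m_*,\qquad p'=h^{1/\beta}/r_* .
$$

### A. The case $\min(\mu,\nu)<1$

Theorem 1 gives

$$
\gamma(\omega)\sim C(\alpha,\beta)\cos(\pi\eta)\,(m_*r_*\omega^2)^\eta.\tag{6.1}
$$

### B. The case $\min(\mu,\nu)\ge1$

Theorem 2 gives $\gamma\sim G_m+G_r$, where

$$
G_m=\begin{cases}\dfrac\pi{2\sin(\pi\nu/2)}\Bigl(\dfrac{m_0p}2\Bigr)^\nu,&1\le\nu<2,\\[2mm] \frac14(m_0p)^2\log(1/\omega),&\nu=2,\\[1mm] \frac18p^2\langle\delta m^2\rangle,&\nu>2,\end{cases}\tag{6.2}
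$$

and $G_r$ is the same expression with $\mu,r,p'$ in place of $\nu,m,p$.

The last line follows as in Sec. V D and holds for any law with finite variance. For $\nu\le2$ the stated expressions are much larger than $h^2$, so the Lipschitz bound allows us to drop the shift $h$ in (5.5). They then follow by inserting the tail into

$$
\langle g(pm)\rangle=\int_0^\infty\frac\xi{4+\xi^2}\,\mathrm{Prob}(pm>\xi)\,d\xi .
$$

The exponents in (6.1) and (6.2) are those predicted in [13].

As an example, let the coupling strength have a density with a positive limit $r_0$ at $\kappa=0$, so that $\mu=1$. If the masses have finite variance, then

$$
\gamma(\omega)\sim\frac\pi4\,\omega\sqrt{\frac{r_0\langle m\rangle}{\log(1/\omega)}} .\tag{6.3}
$$

This covers a Gaussian distribution restricted to $\kappa>0$, however narrow, so for that distribution (1.1) cannot hold down to $\omega=0$. It also covers coupling strengths uniform on $(0,1)$, for which a departure from the $\omega^2$ law was seen numerically in [9].

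At the doubly marginal point $\mu=\nu=1$ the logarithms cancel, and $\gamma\sim\frac\pi2\,\omega\sqrt{m_0r_0}$.

## VII. Conclusion

We have obtained the leading low-frequency behaviour of the Liapunov exponent and of the integrated density of states for independent mass and coupling strength disorder of arbitrary strength. If a tail index is below one, $\gamma$ is proportional to $\mathcal N$, with the amplitude (4.6). Otherwise $\gamma$ is much smaller than $\mathcal N$ and is given by the single-scatterer formula (5.5). Both results follow from the freedom to choose $\tau$ in (3.3).

The proofs give no rate of convergence. They do not cover correlated disorder, or infinite-mean distributions that violate (2.2).

## VIII. Appendix

### A. Proof of the limit (3.4)

On $[0,\infty)$ define the finite measures

$$
\Lambda_\omega(dx)=h^{-1}\log(1+x)\,\mathrm{Prob}(pm\in dx),\qquad\Lambda(dx)=\frac{\alpha\log(1+x)}{\Gamma(1-\alpha)\,x^{1+\alpha}}\,dx,
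$$

with $\Lambda=\delta_0$ when $\alpha=1$. For $\alpha<1$, integration by parts gives

$$
\int\frac{\log(1+wx)}{\log(1+x)}\,\Lambda(dx)=\Gamma(\alpha)\,w^\alpha,\qquad w\notin(-\infty,0).\tag{A1}
$$

For $\alpha=1$ this is immediate, the integrand being $w$ at $x=0$. In particular $\Lambda$ has total mass $\Gamma(\alpha)$.

We show that $\Lambda_\omega\to\Lambda$ weakly. The measure $h^{-1}(1-e^{-x})\mathrm{Prob}(pm\in dx)$ has Laplace transform

$$
h^{-1}\bigl[\phi_m((1+q)p)-\phi_m(qp)\bigr]\to(1+q)^\alpha-q^\alpha .
$$

The limit is the Laplace transform of $(1-e^{-x})\Lambda(dx)/\log(1+x)$. The continuity theorem therefore gives vague convergence of $\Lambda_\omega$ to $\Lambda$.

The total masses converge as well. By Frullani's integral,

$$
\Lambda_\omega[0,\infty)=\int_0^\infty\frac{\phi_m(sp)}h\,e^{-s}\,\frac{ds}s\to\Gamma(\alpha).
$$

Dominated convergence applies here. For small $p$ and $s\le1$, Potter's bound [18] gives $\phi_m(sp)/\phi_m(p)\le2s^{\alpha/2}$. For $s\ge1$, concavity gives $\phi_m(sp)/\phi_m(p)\le s$. Weak convergence follows.

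By (3.1) and (3.2), the function $\ell(x;\tau,z)/\log(1+x)$ is bounded and continuous on $[0,\infty)\times\overline{\mathbb R}$. Integrating it against $\Lambda_\omega\otimes\rho\to\Lambda\otimes\rho_0$ and using (A1) proves (3.4).

For $\alpha=1$ and $c>0$, integrating $\min(x,c)/\log(1+x)$ against $\Lambda_\omega$ gives $\langle\min(x,c)\rangle\sim h$, as used in Sec. V B.

### B. The variable $T$ and the amplitude

#### 1. Construction

For $s>0$ put $B_\alpha(s)=(e^{-\alpha s}-e^{-s})/(1-e^{-s})\ge0$. Malmstén's integral for $\log\Gamma$ gives, for $\operatorname{Re}q<\alpha$,

$$
\frac{\Gamma(\alpha-q)}{\Gamma(1-q)}=\exp\int_0^\infty\bigl[e^{qs}B_\alpha(s)-(1-\alpha)e^{-s}\bigr]\frac{ds}s .\tag{B1}
$$

Define the positive measures

$$
\Pi_+(ds)=\frac{B_\alpha(s)}{e^{\beta s}-e^{-\alpha s}}\frac{ds}s,\qquad\Pi_-(ds)=\frac{B_\beta(s)}{e^{\alpha s}-e^{-\beta s}}\frac{ds}s .
$$

Their densities are $O(s^{-2})$ at zero and $O(e^{-\sigma s})$ at infinity. By the Lévy–Khintchine theorem, for any real $c_0$ there is a random variable $T>0$ whose moments $M(q)=\langle T^q\rangle$, for $|\operatorname{Re}q|<\sigma$, are given by

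$$
\log M(q)=c_0q+\int(e^{qs}-1-qs)\,\Pi_+(ds)+\int(e^{-qs}-1+qs)\,\Pi_-(ds).\tag{B2}
$$

Let $D(q)=\log M(q+\beta)-\log M(q-\alpha)$ for imaginary $q$. From (B2),

$$
D(q)-D(0)=\int_0^\infty\bigl[(e^{qs}-1)B_\alpha(s)-(e^{-qs}-1)B_\beta(s)\bigr]\frac{ds}s .
$$

We fix $c_0$ by requiring $D(0)=\log\Gamma(\alpha)-\log\Gamma(\beta)$. Then (B1) gives

$$
\Gamma(1+q)\Gamma(\alpha-q)\,M(q-\alpha)=\Gamma(1-q)\Gamma(\beta+q)\,M(q+\beta).\tag{B3}
$$

#### 2. Constancy of $H$

For $\zeta>0$, differentiation of (4.1) gives $H'=P_2-P_1$, where

$$
P_1(\zeta)=\Gamma(1+\alpha)\langle(T+\zeta)^{-1-\alpha}\rangle,\qquad P_2(\zeta)=\Gamma(1+\beta)\,\zeta^{-2}\langle(T^{-1}+\zeta^{-1})^{-1-\beta}\rangle .
$$

Both functions are continuous and integrable on $(0,\infty)$. For imaginary $q$, Euler's beta integral shows that $\int_0^\infty\zeta^qP_1\,d\zeta$ and $\int_0^\infty\zeta^qP_2\,d\zeta$ are the left and right sides of (B3). Uniqueness of the Fourier transform in the variable $\log\zeta$ gives $P_1=P_2$.

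Thus $H$ is constant on $(0,\infty)$, and by analyticity on $\mathbb C\setminus(-\infty,0]$. Monotone convergence as $\zeta\to0$ and $\zeta\to\infty$ identifies the constant with the values of $H$ at these two points:

$$
C=\Gamma(\alpha)M(-\alpha)=\Gamma(\beta)M(\beta).\tag{B4}
$$

#### 3. Evaluation

We add the logarithms of the two expressions in (B4) with weights $\beta/\sigma$ and $\alpha/\sigma$. The terms of (B2) that are linear in $q$ cancel. We write $\log\Gamma(\alpha)$ by means of (B1) at $q=0$ and use $B_\alpha\,ds/s=(e^{\beta s}-e^{-\alpha s})\Pi_+$. The coefficient of $\Pi_+$ then becomes $e^{\beta s}-1$. In the same way, that of $\Pi_-$ becomes $e^{\alpha s}-1$. Hence

$$
\log C=\int_0^\infty\bigl[F(s)-(1-2\eta)e^{-s}\bigr]\frac{ds}s,\qquad F=\frac{(1-e^{-\beta s})B_\alpha+(1-e^{-\alpha s})B_\beta}{1-e^{-\sigma s}} .\tag{B5}
$$

Elementary algebra gives two further forms of $F$:

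$$
F=1-\frac{2\coth(s/2)}{\coth(\alpha s/2)+\coth(\beta s/2)}=\frac{(e^{-\alpha s}+e^{-\beta s})(1+e^{-s})-2e^{-s}-2e^{-\sigma s}}{(1-e^{-s})(1-e^{-\sigma s})}.\tag{B6}
$$

The first form proves (4.5) and shows that $F(0)=1-2\eta$. It follows that $\log C=Z'(0)$, where $Z$ is the analytic continuation of

$$
Z(q)=\frac1{\Gamma(q)}\int_0^\infty s^{q-1}F(s)\,ds .
$$

Expanding the denominator of the second form in (B6) expresses $Z$ through Barnes double zeta functions and proves (4.6).

For $\beta=1$ we have $F=(e^{-\alpha s}-e^{-s})/(1-e^{-\sigma s})$. Then $Z(q)=\sigma^{-q}[\zeta_H(q,\alpha/\sigma)-\zeta_H(q,1/\sigma)]$, with $\zeta_H$ the Hurwitz zeta function. Lerch's formula for $\zeta_H'(0,\cdot)$ gives (4.7).

For $\alpha=\beta=\frac12$ we have $F=\frac12\cosh^{-2}(s/4)$ and $Z(q)=(2^{1+q}-8)\,\zeta_R(q-1)$. This gives (4.8).
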